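\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ppp}{\hfill$\blacksquare$\par\medskip}
\newcommand{\R}{{\bf R}}
\newcommand{\CC}{{\cal C}}
\newcommand{\tr}{\operatorname{tr}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\title{The Yamabe problem for the H. Weyl curvature invariants fails on every manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The H. Weyl curvature invariants $h_{2k}$, also called Gauss--Bonnet curvatures, generalize the scalar curvature. Labbi asked whether every conformal class on a compact manifold of dimension $n>2k$ contains a metric with constant $h_{2k}$. We show that the answer is negative for every $k\geq 2$ and on every manifold: any metric can be changed in an arbitrarily small ball so that its conformal class contains no such metric. For $h_4$ the counterexamples include a $C^2$-open set. The construction also gives open sets of admissible metrics on compact manifolds for which the $\sigma_k$-Yamabe problem in the negative cone has no classical solution, whenever $2\leq k<n/2$.
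\end{abstract}

\noindent{\bf Mathematics Subject Classification (2020).} 53C21, 53C18, 35J60.

\medskip\noindent
{\bf Keywords.} H. Weyl curvature invariants, Gauss--Bonnet curvatures, Yamabe problem, $\sigma_k$-curvature.

\section{Introduction and statement of the results}

Let $(M,g)$ be a Riemannian manifold of dimension $n$, with curvature tensor $R$ and Schouten tensor $A$. Its H. Weyl curvature invariants are the complete contractions
$$h_{2k}=\frac{1}{(2k)!}\,c^{2k}R^k,\qquad 2\leq 2k\leq n.$$
The first is half the scalar curvature. The second, $h_4$, is nonnegative for Einstein metrics. For this reason Labbi \cite{Lab1} began to develop for $h_4$ the analogue of the theory of scalar curvature, starting with submersions and surgeries. He then proved that, on a compact manifold with $n>2k$, the metrics with constant $h_{2k}$ are the critical points of $\int h_{2k}$ among conformal metrics of fixed volume. This led him to the following problem \cite{Lab2,Lab3}.

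\medskip\noindent
{\bf Generalized Yamabe problem.} {\sl Does every conformal class on a compact manifold of dimension $n>2k$ contain a metric with constant $h_{2k}$?}

\medskip
For $k=1$ this is the classical Yamabe problem, and the answer is yes. For $k\geq2$ the results known to us are also affirmative. On a locally conformally flat manifold, $h_{2k}$ is a multiple of the elementary symmetric function $\sigma_k(A)$, and the problem becomes Viaclovsky's $\sigma_k$-Yamabe problem \cite{Via}. There it was solved by Li and Li \cite{LiLi} and by Guan and Wang \cite{GW} for classes containing a metric with $\sigma_1(A),\dots,\sigma_k(A)>0$. De Lima and Santos \cite{dLS} solved it near non-flat space forms other than the round sphere, and their result was extended to further backgrounds in \cite{CLS}.

We show that the answer is no for all $k\geq 2$, whatever the manifold. The obstruction lives in a ball, and it prevents $h_{2k}$ from being even roughly constant. Conformal factors are only assumed to be of class $C^2$.

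\medskip\noindent
{\bf Theorem A.} {\sl Let $(M,g)$ be a Riemannian manifold of dimension $n\geq5$, let $D\subset M$ be a nonempty open set, and let $K\geq1$. There is a smooth metric $g'$, equal to $g$ outside $D$, such that for every metric $\tilde g$ conformal to $g'$ and every $k$ with $2\leq k<n/2$,
$$\sup_D|h_{2k}(\tilde g)|>K\inf_D|h_{2k}(\tilde g)|.$$
In particular $h_{2k}(\tilde g)$ is not constant. The same holds with $\sigma_k(A_{\tilde g})$ in place of $h_{2k}(\tilde g)$.}

\medskip
The tools are set up in sections 2 and 3, and Theorem A is proved in section 4. There we also give a counterexample in the borderline dimension $n=2k$. In section 5 we show that, for $h_4$, the failure survives perturbation.

\medskip\noindent
{\bf Theorem B.} {\sl The metric $g'$ can be chosen so that no metric sufficiently $C^2$-close to it is conformal to a metric with constant $h_4$.}

\medskip
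One might hope to rescue the problem by assuming ellipticity. Let $\Gamma_k$ be the cone of symmetric forms with $\sigma_1,\dots,\sigma_k>0$. Gursky and Viaclovsky \cite{GV} studied the equation $\sigma_k(-A)={\rm const}$ on compact manifolds carrying a metric with $-A\in\Gamma_k$. They solved a family of modified equations, but the second derivative estimate for the equation itself was left open. In section 6 we show that classical solutions need not exist.

\medskip\noindent
{\bf Theorem C.} {\sl Let $2\leq k<n/2$, and let $(M,g)$ be a compact connected $n$-manifold without boundary with $-A_g\in\Gamma_k$. Then $g$ can be changed in an arbitrarily small ball into a metric $g'$ with $-A_{g'}\in\Gamma_k$ such that no metric sufficiently $C^2$-close to $g'$ is conformal to a metric with constant $\sigma_k(A)$.

If $g$ is locally conformally flat, we can also arrange that $(-1)^kh_{2k}(g')>0$ and that $g'$ is not conformal to a metric with constant $h_{2k}$.}

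\medskip
The closest earlier work concerns domains with boundary. Li and Nguyen \cite{LN} found that the solution of the $\sigma_k$-Loewner--Nirenberg problem on an annulus is not differentiable. Li, Nguyen and Xiong \cite{LNX} used minimal hypersurfaces to exclude $C^2$ solutions on Euclidean domains with disconnected boundary. Our Proposition \ref{neck} is a version of their phenomenon, proved by a mountain pass argument. In those papers the conformal factor is required to blow up at the boundary, and the equation is assumed to be elliptic. Neither hypothesis is available here, and the main point is to force substitutes for both.

We do this with two pieces that fit in a ball. An \emph{island}, built on a product of hyperbolic manifolds, fixes the sign of the constant and bounds the conformal factor from below. A flat slab $T^{n-1}\times I$ then forces ellipticity. The idea of inserting negatively curved islands goes back to Lohkamp \cite{Loh}. The fact that steep conformal factors are admissible when $k<n/2$ has been used by Yuan \cite{Yuan} and by Duncan and Nguyen \cite{DN}.

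Our conformal classes contain no metric of nonnegative scalar curvature, and we do not know the answer for classes that do. Nor do our results decide the question behind \cite{Lab1}, whether some compact manifold of dimension $\geq 5$ has no Einstein metric.

\section{The H. Weyl curvature invariants in a conformal class}

Unless otherwise stated, $2\leq k<n/2$. We use the product of double forms as in \cite{Lab1}, so that constant curvature one corresponds to $g^2/2$. For an algebraic curvature tensor $S$, the number $h_{2l}(S)$ is the trace of $S^l$ on $\Lambda^{2l}$, with $h_0=1$. The Schouten tensor $A(S)$ is defined by requiring $S-gA(S)$ to be trace free.

Let $C=\sum c_i\,e_i\otimes e_i$ in an orthonormal basis. For $I\subset\{1,\dots,n\}$ put $c_I=\prod_{i\in I}c_i$, and let $E_I$ be the orthogonal complement of the $e_i$, $i\in I$. The trace of $(e_i\otimes e_i)\,\omega$ is the trace of the restriction of $\omega$ to $e_i^\perp$. Hence, in dimension $d$, multiplication by $g$ multiplies the trace of a $(p,p)$-form by $d-p$. Expanding $(S+gC)^k$ therefore gives
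\begin{equation}\label{expand}
h_{2k}(S+gC)=\sum_{j=0}^k\frac{k!\,(n-2k+j)!}{(k-j)!\,(n-2k)!}\sum_{|I|=j}c_I\,h_{2k-2j}(S|_{E_I}).
\end{equation}
In particular
\begin{equation}\label{flat}
h_{2k}(gC)=q_k\,\sigma_k(C),\qquad q_k=\frac{k!\,(n-k)!}{(n-2k)!}\geq1 .
\end{equation}
For $k=2$ and $S=W+gC$ with $W$ trace free, we have \cite[Section 3]{Lab1}
\begin{equation}\label{h4}
h_4(S)=\|W\|^2+q_2\,\sigma_2(C).
\end{equation}

We recall the standard properties of $\Gamma_k$, see \cite{CNS}. It is an open convex cone, and it is the component of $\{\sigma_k>0\}$ containing the positive definite forms. If $B\in\Gamma_k$ and $C\geq0$, then $B+C\in\Gamma_k$ and $\sigma_k(B+C)\geq\sigma_k(B)$. Finally, Maclaurin's inequality gives $\tr B\geq\sigma_k(B)^{1/k}$ on $\Gamma_k$.

\begin{lemma}\label{cone}
\begin{enumerate}
\item A form in $\Gamma_2$ has positive trace on every hyperplane.
\item If $\sigma_k(B)>0$ and $B$ is nonnegative on some hyperplane, then $B\in\Gamma_k$.
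\end{enumerate}
\end{lemma}
{\bf Proof.} On $\Gamma_2$ we have $\tr B>|B|\geq B(\nu,\nu)$ for every unit vector $\nu$. This proves the first part.

In the second part, the eigenvalues of $B$ are $b_1$ and $b'=(b_2,\dots,b_n)$ with $b'\geq0$. We have $\sigma_k=b_1\sigma_{k-1}(b')+\sigma_k(b')$. If $b_1<0$, raising it to $0$ keeps $\sigma_k$ positive. Adding positive multiples of $g$ then joins $B$ to a positive definite form within $\{\sigma_k>0\}$.\ppp

\noindent{\bf Definition.} {\sl Let $\CC$ be the set of algebraic curvature tensors $S$ such that $A(S)\in\Gamma_k$, and $h_{2k-2j}(S|_E)>0$ for every subspace $E$ of codimension $j$ with $0\leq j<k$.}

\medskip
This is an open cone, invariant under the orthogonal group. From now on $Q(S)$ denotes either $h_{2k}(S)$ or $\sigma_k(A(S))$, and $Q(g)$ is $Q$ of the curvature tensor of $g$. By (\ref{expand}) and the properties of $\Gamma_k$,
\begin{equation}\label{mono}
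Q(S+gC)\geq Q(S)>0\qquad\text{if }S\in\CC\text{ and }C\geq0.
\end{equation}

For a function $u$ on $(M,g)$ we put
$$H(u)=\nabla^2u-du\otimes du+\tfrac12|du|^2g,$$
$$S[u]=-R+gH(u),\qquad B[u]=A(S[u])=H(u)-A_g.$$
The curvature tensor of $e^{2u}g$ is $-e^{2u}S[u]$. Consequently
\begin{equation}\label{conf}
(-1)^kQ(e^{2u}g)=e^{-2ku}\,Q(S[u]).
\end{equation}
At a local minimum of $u-\phi$ we have $H(u)\geq H(\phi)$. Together with (\ref{mono}) this gives the following comparison principle. It does not require the equation to be elliptic at $u$.

\begin{lemma}\label{touch}
If $u-\phi$ has a local minimum at a point where $S[\phi]\in\CC$, then at that point
$$(-1)^ke^{2ku}Q(e^{2u}g)\geq Q(S[\phi])>0.$$
\end{lemma}

\subsection{Examples}
\begin{enumerate}
\item \emph{Sums of squares.} Let $S=\sum_a\theta_a\otimes\theta_a$, where the $\theta_a$ are 2-forms. Then
$$h_{2l}(S|_E)=\sum_{a_1,\dots,a_l}\bigl|(\theta_{a_1}\wedge\dots\wedge\theta_{a_l})|_E\bigr|^2 .$$
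Suppose that the $\theta_a$ include nonzero multiples of the area forms of $k$ mutually orthogonal planes. The sum $\omega$ of these forms has rank $2k$. On a subspace $E$ of codimension $j$ it has rank at least $2k-2j$, so $\omega^{k-j}|_E\neq0$. Hence $h_{2k-2j}(S|_E)>0$. Such an $S$ belongs to $\CC$ as soon as $A(S)\in\Gamma_k$.

\item \emph{Steep functions.} For a unit covector $\nu$ let $S_\nu=g(\frac12g-\nu\otimes\nu)$. This is the curvature tensor of $S^{n-1}\times\R$. It is as in Example 1, because $n-1\geq2k$. Moreover
$$\sigma_j(1,\dots,1,-1)=\binom{n-1}{j}-\binom{n-1}{j-1}>0\qquad\text{for }j<n/2.$$
Thus $S_\nu\in\CC$. If $\nu=d\phi/|d\phi|$, then $S[\phi]=|d\phi|^2S_\nu+g\nabla^2\phi-R$. So there is a $\delta=\delta(n)>0$ such that, wherever $d\phi\neq0$,
\begin{equation}\label{steep}
|\nabla^2\phi|+|R|\leq\delta|d\phi|^2\quad\Longrightarrow\quad S[\phi]\in\CC\ \text{ and }\ Q(S[\phi])\geq\delta|d\phi|^{2k}.
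\end{equation}

\item \emph{Islands.} Let $\Sigma$ be a closed orientable hyperbolic surface and $N$ a closed orientable hyperbolic 3-manifold. Put
$$F=\Sigma^{(n-1)/2}\quad(n\text{ odd}),\qquad F=N\times\Sigma^{(n-4)/2}\quad(n\text{ even}).$$

The manifold $F\times\R$ embeds in $\R^n$. Indeed, $\Sigma\times\R$ embeds in $\R^3$. The manifold $N$ embeds in $\R^6$, and its normal bundle is trivial, being an oriented bundle of rank 3 with $w_2=0$ over a 3-manifold. So $N\times\Sigma\times\R\subset N\times\R^3$ embeds in $\R^6$. Finally, if $F\times\R$ embeds in $\R^n$, then $F\times\Sigma\times\R\subset F\times\R^3$ embeds in $\R^{n+2}$. The same induction with circles embeds $T^{n-1}\times\R$ in $\R^n$.

Scale the factors so that ${\rm Ric}_F=-(n-2)g_F$. Let $S_F=-R$ for the product metric $g=g_F+dt^2$. Then $A(S_F)=\frac12g-dt^2=A(S_{dt})$, and $S_F$ is a sum of squares as in Example 1. Hence the whole segment from $S_F$ to $S_{dt}$ lies in $\CC$.

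For $\epsilon>0$ put $b=\pi/(2\epsilon)$ and
\begin{equation}\label{phi0}
\phi_0=\epsilon^{-1}\log\cos(\epsilon t),\qquad |t|<b.
\end{equation}
Then $\phi_0''=-\epsilon(1+\phi_0'^2)$, and therefore
$$\frac{S[\phi_0]}{1+\phi_0'^2}=\frac{S_F+\phi_0'^2\,S_{dt}}{1+\phi_0'^2}-\epsilon\,g\cdot dt^2 .$$
We fix $\epsilon$ so small that the right-hand side stays in a compact subset of $\CC$, for every $k$ with $2\leq k<n/2$. We call the Riemannian product $F\times[-b,b]$ an {\bf island}.

\item \emph{Round cylinders.} The product $S^{n-1}\times\R$ has $A=\frac12g-dt^2$. The trace of $A$ on any hyperplane is at least $(n-3)/2$, which is positive for $n\geq4$.
\end{enumerate}

\section{Islands and necks}

An island controls the conformal factor from below, with no boundary condition.

\begin{proposition}\label{island}
Let $(P,g)$ be a connected Riemannian $n$-manifold without boundary that contains an island, and let $Z\subset P$ be compact.
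\begin{enumerate}
\item For every $u\in C^2(P)$, the function $(-1)^kQ(e^{2u}g)$ is positive somewhere on the island.
\item There is a constant $C_0$ such that $|Q(e^{2u}g)|\leq1$ on $P$ implies $u\geq-C_0$ on $Z$.
\end{enumerate}
Both statements hold, with the same $C_0$, for all metrics that are sufficiently $C^2$-close to $g$ on a suitable compact subset of $P$.
\end{proposition}
{\bf Proof.} The function $\phi_0$ of (\ref{phi0}) is nonpositive and tends to $-\infty$ at the boundary of the island. So $u-\phi_0$ attains its minimum at an interior point $x$. By Example 3 we have $S[\phi_0]\in\CC$ and $Q(S[\phi_0])\geq c$, with $c>0$ independent of the point. Lemma \ref{touch} gives the first part.

If $|Q(e^{2u}g)|\leq1$, the lemma also gives $e^{2ku(x)}\geq c$. Hence $u-\phi_0\geq\frac1{2k}\log c$ on the whole island. This bounds $u$ from below on $P_0=F\times(-b/2,b/2)$.

Now let $y\in P$. Since $P$ is connected, there is a closed coordinate ball $\{|x|\leq3\}$ in $P$ such that $\{|x|\leq1\}\subset P_0$ and $y\in\{|x|<2\}$. On the annulus $1\leq|x|<3$ let
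$$\phi=a\log(9-|x|^2).$$
There $|d\phi|\geq c'a$, and $|\nabla^2\phi|+|R|\leq C'a^{-1}|d\phi|^2$ for $a\geq1$. By (\ref{steep}) we can fix $a$ so that $S[\phi]\in\CC$ and $Q(S[\phi])\geq1$.

The function $u-\phi$ attains its minimum over the annulus. If it does so on $|x|=1$, then $u$ is bounded below at that point by the previous step. Otherwise Lemma \ref{touch} gives $u\geq0$ at that point. Since $\phi\leq a\log 8$, in both cases $u-\phi$ has a lower bound independent of $u$. This bounds $u$ from below on $\{|x|\leq2\}$. Finitely many such balls cover $Z$, which proves the second part.

A small $C^2$ change of the metric on the island and on these balls changes each of the finitely many tensors $S[\phi]$ used above by a small multiple of $1+|d\phi|^2$. As $\CC$ is open, the argument applies uniformly.\ppp

On the other hand, an elliptic solution cannot be bounded below at both ends of a long round neck.

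\begin{proposition}\label{neck}
Let $n\geq4$, $c_0>0$ and $C_0\in\R$, and let $L^2>3ne^{2C_0}/c_0$. Let $g$ be a metric on $S^{n-1}\times[-L,L]$ that is sufficiently $C^2$-close to the product metric. Then there is no $C^2$ function $u$ satisfying
$$B[u]\in\Gamma_2\quad\text{and}\quad\tr B[u]\geq c_0e^{2u}\quad\text{everywhere},\qquad u\geq-C_0\ \text{ on the boundary}.$$
\end{proposition}
{\bf Proof.} Suppose that $u$ exists. We first use the classical Keller--Osserman comparison. Let $\psi=\log\bigl(L/(L^2-t^2)\bigr)$. For the product metric,
$$\tr H(\psi)=\psi''+\frac{n-2}{2}\psi'^2=\frac{2L^2+2(n-1)t^2}{(L^2-t^2)^2}\leq2ne^{2\psi},$$
and $\tr A>0$. Hence $\tr B[\psi]\leq3ne^{2\psi}$ for all nearby metrics. The function $u-\psi$ has an interior maximum, and there
$$c_0e^{2u}\leq\tr B[u]\leq\tr B[\psi]\leq3ne^{2\psi}.$$
So $e^{2(u-\psi)}\leq3n/c_0$ everywhere. On the middle sphere this reads $e^{2u}\leq3n/(c_0L^2)<e^{-2C_0}$. Thus
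\begin{equation}\label{pass}
\max_{t=0}u<\min_{|t|=L}u.
\end{equation}

Approximate $u$ in $C^2$ by smooth Morse functions $v$ that also satisfy (\ref{pass}). Choose a regular value $a$ of $v$ between the two sides of this inequality. The two boundary spheres lie in different components of $\{v\geq a\}$. The whole neck is connected, and it is obtained from $\{v\geq a\}$ by attaching handles at the critical points of $-v$. So one of these critical points has index one. At that point $\nabla^2v$ is negative definite on a hyperplane.

Passing to the limit, we find a point where $du=0$ and $\nabla^2u\leq0$ on a hyperplane $\Pi$. At this point $B[u]=\nabla^2u-A_g$. By Example 4 its trace on $\Pi$ is negative. This contradicts the first part of Lemma \ref{cone}.\ppp

\section{Proof of Theorem A}

{\bf The metric.} By Example 3 there is a metric on $S^n$ that contains an island and, disjoint from it, a flat slab $T^{n-1}\times[-1,3]$. Fix a small closed ball $E$ disjoint from both, and a point $p\in T^{n-1}\times(1,3)$.

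The metric is Euclidean near $p$. After a conformal change supported near $p$, a punctured neighborhood of $p$ is therefore isometric to $S^{n-1}\times(0,\infty)$. Let $P$ be the complement of $E$ and of $S^{n-1}\times[2,\infty)$ in $S^n\setminus\{p\}$. It is connected and contains the island. Let $C_0$ be a constant given by Proposition \ref{island} for $Z=S^{n-1}\times\{1\}\subset P$, valid for all $k$ and both choices of $Q$.

Cut the cylindrical end along $Z$. Take two copies of the resulting disc, and join them by a neck $S^{n-1}\times[-L,L]$ with $L\geq1$. This gives a smooth metric on a sphere. Removing the interior of $E$ from one of the two copies leaves a Riemannian $n$-disc $\Delta$ with the following properties.
\begin{enumerate}
\item Each boundary sphere of the neck is the set $Z$ in an isometric copy of $P$.
\item The neck and the interiors of the two truncated slabs form a connected open set $U$, and the metric is locally conformally flat on $U$.
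\item The set $U$ contains the flat product $T^{n-1}\times(-1,1)$.
\end{enumerate}
The constant $C_0$ does not depend on $L$. Put $c_0=\min_k(Kq_k)^{-1/k}$, and fix $L$ as in Proposition \ref{neck}. Embed $\Delta$ in $D$, and extend its metric to a metric $g'$ on $M$ that equals $g$ outside $D$.

\medskip\noindent
{\bf The obstruction.} Suppose that $\tilde g=e^{2u}g'$ satisfies $\max_\Delta|Q(\tilde g)|\leq K\min_\Delta|Q(\tilde g)|$. By the first part of Proposition \ref{island}, $(-1)^kQ(\tilde g)$ is positive somewhere on $\Delta$. It then vanishes nowhere, so it is positive on all of $\Delta$. After adding a constant to $u$ we have
$$K^{-1}\leq(-1)^kQ(\tilde g)\leq1\qquad\text{on }\Delta.$$
The second part of the proposition gives $u\geq-C_0$ at both ends of the neck.

On $U$ the Weyl tensor vanishes, so $S[u]=gB[u]$. By (\ref{flat}) and (\ref{conf}),
\begin{equation}\label{sig}
\sigma_k(B[u])\geq(Kq_k)^{-1}e^{2ku}>0\qquad\text{on }U.
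\end{equation}
The set $\{\sigma_k>0\}$ has several components, and we use the slab to select one. On $T^{n-1}\times(-1,1)$ let $\phi=\log(1-t^2)$. The function $u-\phi$ attains its minimum, and at that point
$$B[u]\geq H(\phi)=\phi''dt^2+\phi'^2\bigl(\tfrac12g'-dt^2\bigr).$$
The right-hand side is nonnegative on the hyperplane tangent to the torus. By (\ref{sig}) and the second part of Lemma \ref{cone}, $B[u]\in\Gamma_k$ at this point. Since $U$ is connected, $B[u]\in\Gamma_k\subset\Gamma_2$ on all of $U$.

Maclaurin's inequality and (\ref{sig}) now give $\tr B[u]\geq c_0e^{2u}$ on the neck. This contradicts Proposition \ref{neck} and proves the theorem.\ppp

The variational characterization in \cite{Lab2} gives the following consequence.

\begin{corollary}
Every compact manifold without boundary of dimension $n\geq5$ has a conformal class on which none of the functionals $\int h_{2k}$, $2\leq k<n/2$, has a critical point at fixed volume.
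\end{corollary}

When $n=2k$, the invariant $h_{2k}$ is the Gauss--Bonnet integrand and islands are not available. Two hyperbolic summands can play their role.

\begin{proposition}
Let $X$ be a closed connected hyperbolic manifold of dimension $n\geq4$. The double of the complement of a ball in $X$ carries a locally conformally flat metric that is not conformal to a metric with constant $h_{2k}$, for any $k$ with $2\leq k\leq n/2$.
\end{proposition}
{\bf Proof.} On a small punctured ball the hyperbolic metric is $\sinh^{-2}(s)(ds^2+g_{S^{n-1}})$, with $s\geq s_0$. Change it conformally so that it becomes the product metric for $s\geq s_0$. Cut at $s=s_0+L$ and double. We obtain a metric $g$ with a neck $S^{n-1}\times[-L,L]$.

On each half together with the neck there is a function $\phi_\pm$ such that $e^{2\phi_\pm}g$ is hyperbolic. On the neck, $\phi_\pm=-\log\sinh(s_0+L\mp t)$. Let $\phi$ be $\max(\phi_+,\phi_-)$ on the neck, and $\phi_\pm$ on the two remaining pieces.

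Suppose that $e^{2u}g$ has constant $h_{2k}$. Formula (\ref{flat}) also holds for $n=2k$, so $\sigma_k(B[u])=\lambda e^{2ku}$ with $\lambda$ constant. A minimum point of $u-\phi$ is a local minimum of $u-\phi_+$ or of $u-\phi_-$, for a branch that equals $\phi$ there. At that point $B[u]\geq\frac12e^{2\phi}g$. Hence $\lambda>0$, and $B[u]\in\Gamma_k$ everywhere by connectedness.

Normalize $\lambda=1$. The same inequality gives $u\geq\phi-C$ everywhere, with $C=C(n,k)$. This bounds $u$ from below at both ends of the neck, independently of $L$. For large $L$ this contradicts Proposition \ref{neck}.\ppp

\section{Proof of Theorem B}

Let $g'$ be the metric of section 4, constructed with $K\geq2$. Suppose that $g_i\to g'$ in $C^2$ on $\Delta$, and that $e^{2u_i}g_i$ has constant $h_4$. We write $B_i[\,\cdot\,]$ for the tensor $B[\,\cdot\,]$ computed with $g_i$, and we take $i$ large.

By Proposition \ref{island} the constant is positive, so we normalize it to be $1$. The same proposition gives $u_i\geq-C_0$ at the ends of the neck. Applied to the interior of $\Delta$, it also gives $u_i\geq-C_1$ on $\overline U$, with $C_1$ independent of $i$. The Weyl tensors $W_i$ of $g_i$ tend to zero uniformly on $\overline U$. So (\ref{h4}) and (\ref{conf}) give
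\begin{equation}\label{pert}
q_2\,\sigma_2(B_i[u_i])=e^{4u_i}-\|W_i\|^2\geq\tfrac12e^{4u_i}\geq\tfrac12e^{-4C_1}\qquad\text{on }U.
\end{equation}
The set $\{\sigma_2>0\}$ is the disjoint union of $\Gamma_2$ and $-\Gamma_2$. Hence $B_i[u_i]$ lies in one of these cones throughout $U$. If it lies in $\Gamma_2$, then (\ref{pert}) contradicts Proposition \ref{neck}, as in section 4.

So we may assume that $-B_i[u_i]\in\Gamma_2$ for all $i$. Let $\phi=\log(1-t^2)$ on $T^{n-1}\times(-1,1)$, and let $x_i$ be a minimum point of $u_i-\phi$. At $x_i$ we have $-B_i[\phi]\geq-B_i[u_i]$. Therefore
\begin{equation}\label{limit}
-B_i[\phi]\in\Gamma_2\quad\text{and}\quad q_2\,\sigma_2(-B_i[\phi])\geq\tfrac12e^{-4C_1}\qquad\text{at }x_i.
\end{equation}
A direct computation gives
$$\tr B_i[\phi]=\frac{2(n-3)t^2-2+o(1)}{(1-t^2)^2},$$
where $o(1)\to0$ uniformly as $i\to\infty$. Since $n\geq5$, this is positive for $|t|\geq3/4$. By (\ref{limit}), the points $x_i$ stay in the compact set $|t|\leq3/4$.

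At a limit point, (\ref{limit}) shows that $-H(\phi)\in\Gamma_2$ for the flat metric. But $-H(\phi)$ is nonpositive on the hyperplane tangent to the torus. This contradicts the first part of Lemma \ref{cone}.\ppp

\section{Proof of Theorem C}

We insert a tiny copy of the disc $\Delta$ of section 4, constructed with $K=2$. We then restore the condition $-A\in\Gamma_k$ by a steep conformal factor.

Take normal coordinates on a small ball. Let $r=|x|$, and let $g_e$ be the Euclidean metric. For a radial function $\phi$ put $\alpha=r\phi'$. With respect to $g_e$,
\begin{equation}\label{radial}
H(\phi)=\frac{\alpha(2+\alpha)}{r^2}\Bigl(\frac12g_e-dr^2\Bigr)+\frac{\alpha'}{r}\,dr^2 .
\end{equation}
By Example 2 we can fix $\eta>0$ such that $\frac12g_e-(1+\eta)dr^2\in\Gamma_k$. Then (\ref{radial}) lies in $\Gamma_k$ wherever
\begin{equation}\label{slope}
\alpha>0\quad\text{and}\quad r\alpha'\geq-\eta\alpha.
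\end{equation}

\medskip\noindent
{\bf Step 1: outside the insertion.} Let $\phi=-s\,r^{-\eta}$ with $s>0$. Then $\alpha=s\eta r^{-\eta}$ satisfies (\ref{slope}). Computing $H(\phi)$ with $g$ instead of $g_e$ changes it by $O(\alpha(2+\alpha))$, that is, by a relative error $O(r^2)$. So there is an $r_1>0$, independent of $s$, such that $H(\phi)\in\Gamma_k$ for $0<r\leq r_1$. By convexity of the cone, $B[\phi]=H(\phi)-A_g\in\Gamma_k$ there.

Cut $\phi$ off to zero between $r_1$ and $2r_1$. Then fix $s$ so small that $B[\phi]\in\Gamma_k$ also holds for $r\geq r_1$.

\medskip\noindent
{\bf Step 2: the insertion.} Let $g_*$ be a metric on $\R^n$ that is Euclidean outside $\{1<r<2\}$ and contains an isometric copy of $\Delta$ in that shell. For small $\rho>0$ let $g_\rho$ be the copy of $g_*$ scaled down by the factor $\rho$ on $r\leq2\rho$. Let it be $g$ on $r\geq3\rho$, and interpolate by a cutoff function of $r/\rho$ in between.

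On the shell $\rho\leq r\leq3\rho$, with respect to $g_\rho$ and with constants independent of $\rho$, we have
$$|d\phi|\geq c\rho^{-1-\eta},\qquad|\nabla^2\phi|\leq C\rho^{-2-\eta},\qquad|R|\leq C\rho^{-2}.$$
By (\ref{steep}) we can fix $\rho$ so small that $S[\phi]\in\CC$ on this shell. In particular $B[\phi]\in\Gamma_k$ there.

\medskip\noindent
{\bf Step 3: the center.} For $r\leq\rho$ the metric $g_\rho$ is Euclidean. Multiply $\alpha$ by a smooth nondecreasing function of $r>0$ that equals $1$ near $\rho$ and a positive multiple of $r^{2+\eta}$ near $0$. This preserves (\ref{slope}). Redefine $\phi$ on $r\leq\rho$ by integrating $\alpha/r$ from $r=\rho$. Near the origin the new function has the form $a_0+a_1r^2$ with $a_1>0$. So it is smooth, and $B[\phi]\in\Gamma_k$ at the origin as well.

\medskip
The metric $g'=e^{2\phi}g_\rho$ therefore satisfies $-A_{g'}\in\Gamma_k$, and it equals $g$ for $r\geq2r_1$. It contains a conformal copy of $\Delta$.

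Let $g''$ be $C^2$-close to $g'$, so that $-A_{g''}\in\Gamma_k$ too. Suppose that $\tilde g=e^{2u}g''$ has constant $\sigma_k(A)$. At a minimum of $u$ we have $B[u]\geq-A_{g''}$. So $\sigma_k(-A_{\tilde g})$ is a positive constant, which we normalize to be $1$. By connectedness, $-A_{\tilde g}\in\Gamma_k$ everywhere. On $\Delta$, write $\tilde g$ as a conformal multiple of a metric $C^2$-close to the metric of section 4. Proposition \ref{island} bounds the logarithm of the conformal factor from below by $-C_0$ at both ends of the neck. This contradicts Proposition \ref{neck}.

Finally, suppose that $g$ is locally conformally flat. Then so is $g'$ outside the shell $\rho\leq r\leq3\rho$, and there $(-1)^kh_{2k}(g')>0$ by (\ref{flat}). On the shell the same inequality holds because $S[\phi]\in\CC$. Since $g'$ contains a conformal copy of $\Delta$, section 4 shows that it is not conformal to a metric with constant $h_{2k}$.\ppp

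A hyperbolic metric has $-A=g/2\in\Gamma_k$. Combining Theorems B and C gives the following counterpart to the local existence theorem of \cite{dLS}.

\begin{corollary}
Every closed hyperbolic manifold of dimension $n\geq5$ carries a nonempty $C^2$-open set of metrics with $h_4>0$ and $-A\in\Gamma_2$, none of which is conformal to a metric with constant $h_4$ or with constant $\sigma_2(A)$.
\end{corollary}

\end{document}
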